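# A two-batch proof of the AMM trilemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Zhang proved that a batch automated market maker (AMM) can have any two of incentive compatibility, weak local efficiency and uniform pricing, but not all three. We prove the impossibility in a few lines: facing a seller of two units, a buyer who wants three does better by asking for one. The proof works for every pricing curve and initial state, and extends to randomized mechanisms. We also give short, self-contained proofs that any two of the properties can be achieved.

## 1. Previous work and what is new

Chan, Wu and Shi [2] introduced the model and gave a mechanism that is incentive compatible (IC) under weak fair sequencing. Li, Shi and Zhang [1, Theorems 2 and 5] proved the trilemma among IC, weak local efficiency (wLE) and uniform pricing (UP).

The hard part is the impossibility. The proof in [1] studies two competing buyers and uses orders with infinite rates and quantities. Five lemmas lead to a pair of first-order conditions, which are solved to determine the mechanism's outcome. A mean-value estimate and a limit then produce a profitable deviation.

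I know of no simpler proof in the later literature. Zhang et al. [3] show that IC and wLE already conflict for deterministic anonymous mechanisms without fair sequencing. Their longer argument uses fake orders and reordering, and rests on a difficult lemma that fixes the price paid to the smaller side of a batch. Peng [4] bounds the trading volume of IC uniform-price mechanisms, and notes that this bound and the trilemma do not imply one another.

**What is new** is the impossibility proof in Section 3. It compares two batches that differ in one number. It needs no lemmas, first-order conditions, limits or infinite orders, and it invokes IC once. It also gives more than [1]: the impossibility holds when users can only understate their quantities, and it holds for randomized and approximately truthful mechanisms. The manipulation is *demand reduction*, which is familiar from uniform-price auctions [5].

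Section 4 proves the feasibility statements. The mechanisms there are those of [1] and [2], and no result of either paper is assumed. The appendix, which the theorem does not need, treats markets with buyers only.

## 2. Model and statement

We use the model of [1].

**The pool.** The pool holds assets $X$ and $Y$. Its reserves lie on a differentiable, strictly decreasing, strictly convex curve $Y:(0,\infty)\to(0,\infty)$, and it starts with $X_0$ units of $X$. For a net withdrawal of $s<X_0$ units of $X$, where $s$ may be negative, put

$$
C(s)=Y(X_0-s)-Y(X_0),\qquad m(s)=C'(s),\qquad A(s)=C(s)/s .
$$

These are the payment to the pool, the final marginal price and the average price. The initial price is $r_0=m(0)$, and we set $A(0)=r_0$. Both $m$ and $A$ are positive, continuous and strictly increasing.

**Orders.** An order $(\tau,r,q)$ has a type $\tau\in\{\mathsf{Buy}(X),\mathsf{Sell}(Y),\mathsf{Sell}(X),\mathsf{Buy}(Y)\}$, a finite rate $r>0$ in units of $Y$ per $X$, and a finite quantity $q$ of the named asset. We call the first two types *bids* and the last two *asks*. An order may also carry auxiliary data, such as an identity or arrival time.

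A mechanism assigns each order in a batch net gains $(x,y)$ in the two assets. An order either gets $(0,0)$ or trades at most $q$ units in its stated direction. Its price $-y/x>0$ must be at most $r$ for a bid and at least $r$ for an ask. An order is *filled* if it trades all $q$ units. The totals must satisfy $\sum x=s$ and $\sum y=-C(s)$ for some $s<X_0$.

**Preferences.** A user's true type is an order $(\tau,r,q)$. Outcomes within the quantity $q$ are ranked by the utility

$$u=rx+y .$$

Outcomes beyond $q$ matter only in Section 4.3. A $\mathsf{Sell}$ type that sells more than $q$ has utility $-\infty$. A $\mathsf{Buy}$ type also has a *capped utility*, which gives no value to units beyond $q$. It strictly prefers an outcome if both utilities are weakly larger and one is strictly larger.

**The three properties.**

- **UP.** All orders that trade do so at the same price. If $s\neq0$, summing the payments shows that this price is $A(s)$.
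- **wLE.** Call a bid *eligible* if $r\ge r_0$, and an ask *eligible* if $r\le r_0$. Every eligible bid with $r>m(s)$ and every eligible ask with $r<m(s)$ is filled.
- **IC.** Whatever the other orders are, no user has a strategy whose outcome it strictly prefers to that of reporting its true type.

In the *weak fair-sequencing model*, a sequencer lists the orders by arrival. A user may replace its order by any finite set of orders placed no earlier in the list. In the *plain model*, it may also censor orders and alter their auxiliary data.

**Theorem (the trilemma of [1]).**

**(a)** *For every curve and initial state, no mechanism satisfies IC, wLE and UP. This holds even if a user's only available deviation is to understate its quantity. In particular, it holds under weak fair sequencing and without fake orders.*

**(b)** *UP + wLE is achievable in the plain model. IC + UP and IC + wLE are each achievable under weak fair sequencing.*

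Part (b) relies on two conventions that [1] leaves implicit. Section 4 states them and shows why they are needed. Part (a) uses neither.

## 3. The impossibility

*Proof of (a).* Suppose a mechanism satisfies wLE and UP. Let $\delta=(r_0-A(-1))/3>0$. Consider a seller and a buyer with the eligible types

$$
(\mathsf{Sell}(X),\ m(-2),\ 2)\qquad\text{and}\qquad(\mathsf{Buy}(X),\ r_0+\delta,\ 3).
$$

The buyer reports quantity $3$ or $1$, with everything else unchanged, and receives $x\ge0$ units.

In both batches the seller is filled. Otherwise $s>-2$, so $m(s)>m(-2)$, contrary to wLE. Hence $s=x-2$. If $x\le2$, then $m(s)\le r_0<r_0+\delta$, so wLE requires the buyer to be filled too. Therefore:

- **If the buyer reports 3,** then $x>2$. By UP its price is $A(x-2)>r_0$, so its utility is less than $3\delta$.
- **If the buyer reports 1,** then $x=1$. By UP its price is $A(-1)=r_0-3\delta$, so its utility is $4\delta$.

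Both outcomes are within the buyer's true quantity, so it strictly prefers the second. Thus IC fails. ∎

**Example.** Take a constant-product pool with reserves $(9,270)$. Then $r_0=30$ and $A(-1)=27$, and the buyer values $X$ at $31$. If truthful, it gets at most three units at a price above $30$ and earns less than $3$. If it asks for one unit, it pays $27$ and earns $4$.

**Corollary.** *Let $K\ge1$, and consider a randomized mechanism whose outcomes satisfy wLE and UP almost surely. Some buyer can multiply its positive expected utility by more than $K$ by understating its quantity.*

*Proof.* Take $\delta=(r_0-A(-1))/(3K)$ above. The argument applies to every outcome that satisfies wLE and UP. Almost surely, the truthful utility is below $3\delta$ and the utility of the deviation is $(3K+1)\delta$. (If the truthful expected utility is zero, read the factor as infinite.) ∎

## 4. Any two properties are achievable

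We use the following conventions.

1. **The marginal price $m$ takes every positive value,** as it does for the constant-product curve. Its infimum is automatically $0$, because $Y>0$. Unboundedness is necessary for wLE alone: a $\mathsf{Buy}(X)$ order with quantity $X_0$ and rate above $\sup m$ would have to be filled, and cannot be.

2. **A reversed net trade is not an improvement.** Here *reversed* means $x<0<y$ for a true bid type and $y<0<x$ for a true ask type. This convention is explicit in the follow-up paper [3]. Without it, IC + wLE would fail for a trivial reason. A lone buyer with $r<r_0$ gets nothing when truthful, but could gain by posting an ask with rate in $(r,r_0)$, which wLE forces to trade. We use this convention only for ineligible true types.

Exchanging the two assets and inverting all rates swaps bids with asks. It preserves the preferences, the three properties, and the fact that $m$ is an increasing bijection from an open interval onto $(0,\infty)$. We use this symmetry below.

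The *size* of an order at price $p$ is its quantity expressed in $X$. This is $q$ if the order names $X$, and $q/p$ if it names $Y$.

### 4.1 IC + UP

As observed in [1], the mechanism that never trades has both properties. ∎

### 4.2 UP + wLE

Discard the ineligible orders. By symmetry, assume that at price $r_0$ the bids have total size at least that of the asks.

For $s\ge0$, measure sizes at price $A(s)$. Let $S(s)$ be the total size of the asks. Let $D^+(s)$ and $D^-(s)$ be the total sizes of the bids with $r\ge m(s)$ and with $r>m(s)$, respectively.

The set $\{s\ge0: D^+(s)\ge s+S(s)\}$ contains $0$. It is compact, because $S$ is continuous, while $D^+$ is upper semicontinuous and vanishes once $m(s)$ exceeds every rate. Let $s$ be its largest element. Since $D^+(t)\to D^-(s)$ as $t\downarrow s$, we have

$$
D^-(s)\le s+S(s)\le D^+(s).
$$

At price $A(s)$, fill all asks and all bids with $r>m(s)$. Execute enough of the bids with $r=m(s)$ to make the net withdrawal equal to $s$. The pool receives $sA(s)=C(s)$, and all rates are respected because $r_0\le A(s)\le m(s)$. UP and wLE hold by construction. ∎

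### 4.3 IC + wLE

We use the mechanism of [2], written with an augmented supply curve as in [6].

**Mechanism.** Discard the ineligible orders and measure sizes at $r_0$. Suppose the total size $S$ of the asks is at most that of the bids; otherwise use the symmetric rule. Fill every ask at price $r_0$. Then let the bids, in order of arrival, buy from a common supply whose marginal price after $t$ units is

$$
g_S(t)=m(\max\{0,\,t-S\}).
$$

Each bid buys until it is filled or the marginal price would exceed its rate. When the two sides have equal size, this rule and the symmetric one both fill everyone at $r_0$.

The bids take all $S$ units priced at $r_0$ and buy the rest from the pool at cost, so the outcome is legal. The marginal price never falls, and an unfilled bid stops only at a price at least its rate. Hence wLE holds.

**Proof of IC.** By symmetry, consider a user whose true type is a bid with rate $r$ and quantity $q$. Let $u^*\ge0$ be its truthful utility. Suppose some strategy gives a strictly preferred outcome $(x,y)$. Capped utility never exceeds $u$, so $u=rx+y>u^*$.

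Every purchase of $X$ costs at least $r_0$ per unit, and every sale earns at most $r_0$ per unit. Hence $0<u\le(r-r_0)x$. If $r<r_0$, this forces $x<0<y$, a reversed trade. So $r>r_0$ and $x>0$.

Let $S$ be the total size of the other users' eligible asks, and let $\sigma\ge0$ be the amount of $X$ that the user's own asks actually sell. The bids are then executed exactly as if they bought in order from $g_{S+\sigma}$. If the bids are the larger side, this is the definition. Otherwise they are all filled at $r_0$ out of the at most $S+\sigma$ units that asks sell at that price, and $g_{S+\sigma}$ gives the same result.

Let $t$ be the amount bought, in the truthful run, by the bids ahead of the user. Under the deviation these bids still come first, and they buy at least $t$. This follows by induction over the bids: $g_{S+\sigma}\le g_S$, and a bid that starts no earlier on the supply curve and faces pointwise no higher prices stops no earlier.

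The user's bids therefore buy $x+\sigma$ units beyond position $t$, while its asks earn at most $\sigma r_0$. Since $g_{S+\sigma}$ is nondecreasing and at least $r_0$,

$$
-y\ \ge\ \int_t^{t+\sigma+x}g_{S+\sigma}-\sigma r_0\ \ge\ \int_{t+\sigma}^{t+\sigma+x}g_{S+\sigma}\ =\ \int_t^{t+x}g_S\ =:\ c(x).
$$

The truthful order maximizes $rz-c(z)$ subject to its quantity limit, which is $z\le q$ for $\mathsf{Buy}(X)$ and $c(z)\le q$ for $\mathsf{Sell}(Y)$. So $u>u^*$ is possible only if $(x,y)$ exceeds the user's quantity. In that case a $\mathsf{Sell}(Y)$ user has utility $-\infty$, and a $\mathsf{Buy}(X)$ user has capped utility

$$
rq+y\le rq-c(x)<rq-c(q)\le u^* .
$$

Neither prefers the outcome, a contradiction. This completes the proof of the theorem. ∎

## Appendix. Markets with buyers only

The proof in [1] happens to use only $\mathsf{Buy}(X)$ orders, although the theorem does not claim this. That variant also has a short proof. We keep the first-order conditions and the final deviation of [1], but choose finite types for which the outcome is explicit.

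**Proposition.** *No deterministic mechanism satisfies IC, wLE and UP on batches of two $\mathsf{Buy}(X)$ orders, when users may misreport rates and quantities.*

*Proof.* For $t>0$ we have $m(t)=A(t)+tA'(t)$ and $A'(t)>0$. Let $w=X_0/3$ and $k=A'(w)$. Choose $0<\varepsilon<w/4$ small enough that $A(w+\varepsilon/2)<A(w)+k\varepsilon$. Give both users the quantity $q=w+\varepsilon/2$, and give them the rates

$$
v_1=A(w)+k(w-\varepsilon),\qquad v_2=A(w)+k\varepsilon .
$$

Then $A(q)<v_2<v_1$. For $0<z\le q$, let $[z]$ be the order with rate $m(2q)$ and quantity $z$. By wLE, it is filled against any order of quantity at most $q$.

Let $x_1,x_2$ be the truthful allocations and let $s=x_1+x_2$. For small $z$, reporting $[z]$ gives user $i$ a price at most $A(q+z)<v_i$. So IC forces $x_1,x_2>0$.

If user 2 switches to $[x_2]$, it receives the same amount. IC, applied with each of its two orders as the true type, forces the same price. Since $A$ is injective, user 1's outcome is also unchanged. Against $[x_2]$, user 1 can obtain any $z\in(0,q]$ at price $A(z+x_2)$, so $x_1$ maximizes $z(v_1-A(z+x_2))$. The same holds with the users exchanged. Hence

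$$
v_i\ge A(s)+x_iA'(s),\qquad\text{with equality if }x_i<q .
$$

Adding gives $A(w)+m(w)\ge A(s)+m(s)$, so $s\le w<q$. Both inequalities are therefore equalities, which yields $s=w$ and $x_1=w-\varepsilon$. User 1's truthful utility is $k(w-\varepsilon)^2$.

Now let user 1 report $[q]$ against the truthful user 2. Either user 2 trades or the price is $A(q)$, so the price is at most $v_2$. User 1 gains at least

$$
q(v_1-v_2)-k(w-\varepsilon)^2=\tfrac12k\varepsilon(w-4\varepsilon)>0,
$$

contradicting IC. ∎
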